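\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\sf Proof.}}{\hfill $\boxtimes$\par\medskip}
\renewcommand{\phi}{\varphi}
\newcommand{\Inc}{\mathit{Inc}}

\title{Knowledge in Communication Networks:\\ Completeness by Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Naumov and Tao proved that multi-agent S5 with a Gateway axiom is sound and complete for the knowledge of eavesdroppers in any connected communication network. This article gives a short proof of their theorem. In place of their family of network flow protocols it uses one protocol, in which a maximal consistent set is secret-shared among the channels. The same argument yields strong completeness and applies to infinite networks.
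\end{abstract}

\section{Introduction}\label{introduction}

Agents in a network can agree on a secret without revealing it on any single channel. Take, for instance, the triangle formed by agents $u$, $v$, $w$ and channels $a$, $b$, $c$ in Figure~\ref{triangle figure}. Each agent holds its own triple of bits $(x_a,x_b,x_c)$, and its secret is the sum of these bits modulo 2. The protocol has one rule: over each channel, the two agents at its ends must agree on all bits {\em except the one named after that channel}. Thus, the value of channel $a$ is the pair $(x_b,x_c)$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[agent/.style={circle,draw,minimum size=6mm,inner sep=0pt}]
\node[agent] (u) at (0,0.8) {$u$};
\node[agent] (v) at (0,-0.8) {$v$};
\node[agent] (w) at (2,0) {$w$};
\node[agent] (z) at (4.2,0) {$z$};
\draw (u) -- node[left] {$a$} (v);
\draw (v) -- node[below] {$b$} (w);
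\draw (w) -- node[above] {$c$} (u);
\draw[dashed] (w) -- node[above] {$d$} (z);
\end{tikzpicture}
\caption{A triangle network and an additional channel $d$.}\label{triangle figure}
\end{center}
\end{figure}

Although $u$ and $v$ never compare bit $x_a$ directly, each of them compares it with $w$. The other two bits are treated in the same way, so all three agents have the same secret. Yet an eavesdropper on channel $a$ learns nothing about this secret: flipping $x_a$ at every agent flips the secret and leaves the value of $a$ unchanged.

Now add agent $z$ and channel $d$, give every agent a fourth bit $x_d$, and keep the rule. Agents $w$ and $z$ may disagree about $x_d$, because there is no second route along which to compare it. In any network, neighbors who follow this rule can disagree only across a channel that is the sole link between two parts of the network.

Such links are the subject of the Gateway axiom of Naumov and Tao~\cite{nt15}. In their logic, $\Box_e\phi$ says that an eavesdropper on channel $e$ knows $\phi$. Their main theorem states that, for every connected network, a formula is true on all runs of all protocols if and only if it is provable in S5 with the Gateway axiom. The difficult half is completeness. For each disjunction of single-channel formulas, they build a protocol that carries real-valued flows, with different constraints on bridges and on other edges. They find paths along which flow can be added, construct runs by augmenting along these paths, and reroute the flow in a six-case analysis so as to preserve the value of a given channel. The protocols are then aggregated, and arbitrary formulas are handled through conjunctive normal forms. We know of no other proof for arbitrary networks.

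In this article we prove the theorem by using the protocol of our example, with a maximal consistent set of formulas as the secret. Each channel also shows the part of the secret that concerns that channel. The two observations made above become the two steps of the proof. First, changing one share replaces the secret by any other secret that a given eavesdropper should consider possible (Lemma~\ref{reshare}). Second, neighbors can disagree only across a gateway, where the Gateway axiom shows that the formulas displayed on the two sides are jointly consistent (Lemma~\ref{run consistent}). A routine induction on formulas finishes the argument. No flows, normal forms, or aggregation are needed. We obtain strong completeness, and the graph may be infinite, whereas the construction in~\cite{nt15} takes disjunctions and sums over all edges.

The closest earlier construction is that of Kane and Naumov~\cite{kn13}, who proved completeness for linear networks. Erasing the shares from our canonical protocol gives, up to notation, theirs. Both~\cite{kn13} and~\cite{nt15} point to encryption along parallel routes as an obstacle to extending the treatment of linear networks; here encryption is the means of extending it. Giving each party all additive shares but its own is the replicated secret sharing of Ito, Saito, and Nishizeki~\cite{isn87}. Removing unwanted cycles from an S5 model by attaching group elements to its worlds is also a known idea, used in the bisimilar coverings of Dawar and Otto~\cite{do09}. Our contribution is the observation that one share per channel suffices to make the construction for linear networks work on every connected graph, together with the short verification below. No result of the cited works is assumed.

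Sections~\ref{graph section}, \ref{semantics section}, and~\ref{axioms section} recall the setting of~\cite{nt15}. Section~\ref{examples section} derives two consequences of the Gateway axiom. Soundness is proved in Section~\ref{soundness section} and completeness in Section~\ref{completeness section}. Section~\ref{conclusion section} comments on the scope of the method.

\section{Graph Theory Preliminaries}\label{graph section}

A network is an undirected graph $(V,E)$ whose vertices are agents and whose edges are channels. It may be infinite and may have loops and parallel edges. The set of edges that have vertex $v$ as an end is denoted by $\Inc(v)$. A {\em path} is an alternating sequence $e_0,v_1,e_1,\dots,v_k,e_k$ of edges and vertices without repetitions, where $k\ge 0$ and each $v_i$ is an end of both $e_{i-1}$ and $e_i$. Any two edges of a connected component are the first and the last edge of a path in that component.

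\begin{definition}\label{gateway}
For $A,B\subseteq E$, an edge $g$ is a gateway between $A$ and $B$ if $g$ lies on every path whose first edge is in $A$ and whose last edge is in $B$.
\end{definition}
The gateway itself may be in $A$ or $B$. In particular, every edge $e$ is a gateway between $\{e\}$ and $E$.

A {\em subtree} is a finite nonempty connected subgraph without cycles. In a connected graph, any finitely many vertices lie in a common subtree. Deleting an edge from a subtree leaves two smaller subtrees, one containing each end of that edge. For a subtree $T$, let $\Inc(T)$ be the set of all edges in $E$ that have at least one end in $T$.

\section{Syntax and Semantics}\label{semantics section}

Throughout the article we fix an arbitrary {\em signature}, that is, a connected graph $(V,E)$ together with pairwise disjoint sets $P_e$ of propositions, one for each $e\in E$.

\begin{definition}\label{formulas}
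The set $\Phi$ of formulas is given by the grammar
$$\phi ::= \bot \mid p \mid \phi\to\phi \mid \Box_e\phi \qquad (e\in E,\ p\in P_e).$$
For $A\subseteq E$, the set $\Phi(A)$ consists of the formulas that can be built with $\bot$ and $\to$ from propositions $p\in P_e$ and formulas $\Box_e\psi$, where $e\in A$ and $\psi\in\Phi$.
\end{definition}
The other Boolean connectives are the usual abbreviations. Each set $\Phi(A)$ is closed under them, and $\Phi(E)=\Phi$.

\begin{definition}\label{protocol}
A protocol consists of a set $W_e$ of values for each edge $e$, a local condition $L_v\subseteq\prod_{e\in\Inc(v)}W_e$ for each vertex $v$, and a set $p^\pi\subseteq W_e$ for each edge $e$ and each $p\in P_e$. A run of the protocol is a function $r\in\prod_{e\in E}W_e$ whose restriction to $\Inc(v)$ belongs to $L_v$ for every vertex $v$.
\end{definition}

\begin{definition}\label{sat}
Truth of a formula on a run $r$ of a given protocol is determined by the following clauses:
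\begin{enumerate}
\item $r\nVdash\bot$,
\item for $p\in P_e$, $r\Vdash p$ iff $r(e)\in p^\pi$,
\item $r\Vdash\phi\to\psi$ iff $r\nVdash\phi$ or $r\Vdash\psi$,
\item $r\Vdash\Box_e\phi$ iff $r'\Vdash\phi$ for all runs $r'$ with $r'(e)=r(e)$.
\end{enumerate}
\end{definition}

\section{Logical System}\label{axioms section}

The axioms of the system of~\cite{nt15} are the propositional tautologies in language $\Phi$ and all instances of these schemes:
\begin{enumerate}
\item Truth: $\Box_e\phi\to\phi$,
\item Positive Introspection: $\Box_e\phi\to\Box_e\Box_e\phi$,
\item Negative Introspection: $\neg\Box_e\phi\to\Box_e\neg\Box_e\phi$,
\item Distributivity: $\Box_e(\phi\to\psi)\to(\Box_e\phi\to\Box_e\psi)$,
\item Gateway: $\Box_e(\phi\to\psi)\to(\phi\to\Box_g\psi)$, provided that $g$ is a gateway between $A$ and $B$, $e\in A$, $\phi\in\Phi(A)$, and $\psi\in\Phi(B)$.
\end{enumerate}
The notation $\vdash\phi$ means that $\phi$ is derivable from the axioms by Modus Ponens and Necessitation (from $\psi$ infer $\Box_e\psi$). For $X\subseteq\Phi$, the notation $X\vdash\phi$ means that $\vdash\chi\to\phi$ for some conjunction $\chi$ of finitely many members of $X$, the empty conjunction being $\neg\bot$. Set $X$ is {\em consistent} if $X\nvdash\bot$.

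We use the standard propositional facts about maximal consistent subsets of $\Phi$. Every consistent set extends to one (Lindenbaum's lemma), and each of them is closed under $\vdash$ and contains exactly one of $\phi$ and $\neg\phi$ for every $\phi$. For a maximal consistent set $M$ and an edge $e$, let
$$M_e=M\cap\Phi(\{e\}).$$
This set contains $\phi$ or $\neg\phi$ for every $\phi\in\Phi(\{e\})$. Hence, for any maximal consistent sets $M$ and $N$,
\begin{equation}\label{same part}
M_e\subseteq N \quad\mbox{implies}\quad M_e=N_e.
\end{equation}

\section{Examples}\label{examples section}

The completeness proof uses the Gateway axiom only through the two examples of formal reasoning in this section. The first extends \cite[Lemma~4]{nt15}. The second is an analogue of Robinson's joint consistency theorem.

\begin{lemma}\label{gateway rule}
Let $g\in A$ be a gateway between $A$ and $B$, let $X\subseteq\Phi(A)$, and let $\psi\in\Phi(B)$. If $X\vdash\psi$, then $X\vdash\Box_g\psi$.
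\end{lemma}
\begin{proof}
Take a conjunction $\chi$ of members of $X$ such that $\vdash\chi\to\psi$. Necessitation gives $\vdash\Box_g(\chi\to\psi)$. Since $\chi\in\Phi(A)$, the Gateway axiom with $e=g$ gives $\vdash\chi\to\Box_g\psi$.
\end{proof}

\begin{lemma}\label{joint}
Let $g\in A$ be a gateway between $A$ and $B$, and let $M$ be a maximal consistent set. If $X\subseteq\Phi(A)$ and $Y\subseteq\Phi(B)$ are consistent sets that both include $M_g$, then $X\cup Y$ is consistent.
\end{lemma}
\begin{proof}
Otherwise, $X\vdash\neg\chi$ for some conjunction $\chi$ of members of $Y$. Then $X\vdash\Box_g\neg\chi$ by Lemma~\ref{gateway rule}. Since $X$ is consistent and includes $M_g$, we have $\neg\Box_g\neg\chi\notin M_g$. Hence, $\Box_g\neg\chi\in M_g\subseteq Y$. By the Truth axiom, $Y\vdash\neg\chi$. But also $Y\vdash\chi$, which contradicts the consistency of $Y$.
\end{proof}

\section{Soundness}\label{soundness section}

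This half of the theorem is included to keep the article self-contained. The proof is the splicing argument of~\cite{mn10,nt15}, arranged as in~\cite{mn10} so that deleting the gateway need not disconnect the graph. Fix any protocol.

\begin{lemma}\label{two runs}
Runs that agree on all edges in $A$ satisfy the same formulas of $\Phi(A)$.
\end{lemma}
\begin{proof}
By Definition~\ref{sat}, the truth of $p\in P_e$ or of $\Box_e\psi$ on a run $r$ depends only on $r(e)$. Every formula in $\Phi(A)$ is a Boolean combination of such formulas with $e\in A$.
\end{proof}

\begin{lemma}[Gateway]\label{gateway sound}
Let $g$ be a gateway between $A$ and $B$, and let $e\in A$, $\phi\in\Phi(A)$, and $\psi\in\Phi(B)$. If $r\Vdash\Box_e(\phi\to\psi)$ and $r\Vdash\phi$, then $r\Vdash\Box_g\psi$.
\end{lemma}
\begin{proof}
Let $r'$ be a run with $r'(g)=r(g)$. Let $C$ consist of the edges of those components of $(V,E\setminus\{g\})$ that contain an edge from $A$. Then $A\subseteq C\cup\{g\}$, and $B\subseteq E\setminus C$ because $g$ is a gateway. Define $r^+$ to agree with $r$ on $C\cup\{g\}$ and with $r'$ on $E\setminus C$. The only edge in both sets is $g$, so $r^+$ is well defined. For each vertex $v$, the set $\Inc(v)$ is included in one of these two sets, so $r^+$ is a run.

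This run agrees with $r$ on $A$. Thus, $r^+\Vdash\phi\to\psi$ because $e\in A$, and $r^+\Vdash\phi$ by Lemma~\ref{two runs}. Hence, $r^+\Vdash\psi$. Since $r^+$ agrees with $r'$ on $B$, the same lemma gives $r'\Vdash\psi$.
\end{proof}

\begin{theorem}[soundness]
If $\vdash\phi$, then $r\Vdash\phi$ for every run $r$ of every protocol.
\end{theorem}
\begin{proof}
Having the same value on $e$ is an equivalence relation on runs, and $\Box_e$ is the Kripke modality of this relation. Thus, the tautologies and the S5 axioms 1--4 are true on all runs, and both inference rules preserve truth on all runs. Lemma~\ref{gateway sound} covers the remaining axiom.
\end{proof}

\section{Completeness}\label{completeness section}

We now repeat the example from the introduction, with sets of formulas in place of bits. Addition modulo 2 becomes the symmetric difference $\oplus$ of sets. This operation is associative and commutative, and it satisfies $X\oplus\varnothing=X$ and $X\oplus X=\varnothing$.

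\subsection{Secret Sharing}

\begin{definition}\label{sharing}
A sharing is a function $s$ that assigns a set $s(h)\subseteq\Phi$ to each edge $h$, in such a way that only finitely many of these sets are nonempty and
$$M^s=\bigoplus_{h\in E}s(h)$$
is a maximal consistent set. The view of sharing $s$ from edge $e$ is the pair
$$s[e]=\bigl\langle\, M^s_e,\ s|_{E\setminus\{e\}}\,\bigr\rangle.$$
\end{definition}
The individual shares $s(h)$ need not be consistent. Edge $e$ sees the part $M^s_e=M^s\cap\Phi(\{e\})$ of the secret and all shares except its own. By the next lemma, these shares tell it nothing more about the secret.

\begin{lemma}\label{reshare}
If $s$ is a sharing, $e$ is an edge, and $N\supseteq M^s_e$ is a maximal consistent set, then there is a sharing $t$ such that $M^t=N$ and $t[e]=s[e]$.
\end{lemma}
\begin{proof}
Let $t(e)=s(e)\oplus M^s\oplus N$, and let $t(h)=s(h)$ for $h\ne e$. Then $M^t=M^s\oplus M^s\oplus N=N$. The first components of $t[e]$ and $s[e]$ are equal by~(\ref{same part}), and the second ones by the choice of $t$.
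\end{proof}

\subsection{Canonical Protocol}

In the canonical protocol, each agent checks that the values of its channels are views of one sharing. Different agents may use different sharings.

\begin{definition}\label{canonical}
For $e\in E$, $v\in V$, and $p\in P_e$, the canonical protocol has
\begin{align*}
W_e&=\{\,s[e] \mid s \mbox{ is a sharing}\,\},\\
L_v&=\{\,\langle s[h]\rangle_{h\in\Inc(v)} \mid s \mbox{ is a sharing}\,\},\\
p^\pi&=\{\,\langle X,f\rangle\in W_e \mid p\in X\,\}.
\end{align*}
\end{definition}

Every sharing $s$ defines a run $r_s$ of this protocol by $r_s(e)=s[e]$. For any run $r$ and any $A\subseteq E$, let $X^r(A)$ be the union of the first components of the values $r(e)$ with $e\in A$. Note that $X^r(A)\subseteq\Phi(A)$ and $X^{r_s}(E)\subseteq M^s$.

\subsection{Properties of the Canonical Protocol}

\begin{lemma}\label{run consistent}
The set $X^r(E)$ is consistent for every run $r$ of the canonical protocol.
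\end{lemma}
\begin{proof}
For each vertex $v$, the local condition provides a sharing $s_v$ such that $r(e)=s_v[e]$ for all $e\in\Inc(v)$. If $u$ and $v$ are the ends of an edge $e$, then $s_u[e]=r(e)=s_v[e]$, and so
\begin{equation}\label{neighbors}
s_u(h)=s_v(h)\quad\mbox{for every edge } h\ne e.
\end{equation}

Since the graph is connected, any finitely many edges belong to $\Inc(T)$ for some subtree $T$. An inconsistency involves only finitely many formulas, so it suffices to show that $X^r(\Inc(T))$ is consistent for every subtree $T$. We use induction on the number of vertices of $T$.

\medskip\noindent{\em Case I}: all vertices of $T$ have the same sharing $s$, as happens when $T$ has one vertex. Then $X^r(\Inc(T))$ is a subset of the consistent set $M^s$.

\medskip\noindent{\em Case II}: otherwise, some edge $g$ of $T$ has ends $u$ and $v$ with $s_u\ne s_v$. Call the set $s_x(g)$ the {\em color} of a vertex $x\in V$. By~(\ref{neighbors}), sharings $s_u$ and $s_v$ can differ only at $g$, so $u$ and $v$ have different colors. Also by~(\ref{neighbors}), every edge of the graph other than $g$ has ends of the same color.

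Deleting $g$ splits $T$ into subtrees $T_u$ and $T_v$ that contain $u$ and $v$, respectively. All vertices of $T_u$ have the color of $u$, and all vertices of $T_v$ have the color of $v$. Let $A=\Inc(T_u)$ and $B=\Inc(T_v)$. On a path that avoids $g$, all ends of all edges have one color, so such a path cannot start in $A$ and end in $B$. Thus, $g$ is a gateway between $A$ and $B$.

The sets $X^r(A)$ and $X^r(B)$ are consistent by the induction hypothesis. Both include $M^{s_u}_g$, because $g\in A\cap B$. By Lemma~\ref{joint}, their union $X^r(\Inc(T))$ is consistent.
\end{proof}

\begin{lemma}\label{truth lemma}
Let $r$ be a run of the canonical protocol and let $M\supseteq X^r(E)$ be a maximal consistent set. Then, for every formula $\phi$, $r\Vdash\phi$ if and only if $\phi\in M$.
\end{lemma}
\begin{proof}
We use induction on $\phi$, for all $r$ and $M$ at once. By~(\ref{same part}), the first component of $r(e)$ is $M_e$ for each edge $e$. Together with the definition of $p^\pi$, this settles the case of propositions. The cases of $\bot$ and $\to$ hold because $M$ is maximal and consistent. Let $\phi$ be $\Box_e\psi$.

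\medskip\noindent$(\Leftarrow):$ Suppose that $\Box_e\psi\in M$, and let $r'$ be a run with $r'(e)=r(e)$. By Lemma~\ref{run consistent}, the set $X^{r'}(E)$ extends to a maximal consistent set $N$. Then $\Box_e\psi\in M_e\subseteq X^{r'}(E)\subseteq N$. Hence, $\psi\in N$ by the Truth axiom, and $r'\Vdash\psi$ by the induction hypothesis.

\medskip\noindent$(\Rightarrow):$ Suppose that $\Box_e\psi\notin M$. Since $e$ is a gateway between $\{e\}$ and $E$, Lemma~\ref{gateway rule} implies that $M_e\nvdash\psi$. Thus, $M_e\cup\{\neg\psi\}$ extends to a maximal consistent set $N$. Choose a sharing $s$ with $r(e)=s[e]$. Then $M^s_e=M_e\subseteq N$, so Lemma~\ref{reshare} gives a sharing $t$ with $M^t=N$ and $r_t(e)=r(e)$. Since $X^{r_t}(E)\subseteq N$ and $\psi\notin N$, the induction hypothesis yields $r_t\nVdash\psi$. Therefore, $r\nVdash\Box_e\psi$.
\end{proof}

\begin{theorem}[completeness]
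For every signature and every consistent set $X\subseteq\Phi$, some run of some protocol satisfies all formulas in $X$. In particular, if $\nvdash\phi$, then $r\nVdash\phi$ for some run $r$ of some protocol.
\end{theorem}
\begin{proof}
Extend $X$ to a maximal consistent set $M$. If the graph has an edge $e$, let $s(e)=M$ and let $s(h)=\varnothing$ for $h\ne e$. Then $s$ is a sharing with $M^s=M$. By Lemma~\ref{truth lemma}, run $r_s$ of the canonical protocol satisfies all formulas in $M$.

If the graph has no edges, then all formulas are built from $\bot$ and $\to$ alone, so the consistent set $X$ contains only tautologies. These are true on the empty run of the protocol whose local condition accepts the empty tuple.

For the second statement, take $X=\{\neg\phi\}$.
\end{proof}

\section{Conclusion}\label{conclusion section}

We have proved the theorem of Naumov and Tao with one canonical protocol, whose definition treats all edges alike. The shape of the network matters only in Lemma~\ref{run consistent}, where a disagreement between two neighbors itself identifies the gateway to which the axiom is applied.

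The method relies on each eavesdropper seeing a single channel, since the views from two different edges determine the whole sharing. The logic of eavesdroppers on sets of channels, proposed in~\cite{kn13,nt15}, would therefore need at least a different way of distributing the shares, and we do not address it here.

\end{document}
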